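\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{Yang's bound for fermionic density matrices up to order eight: overlaps, dual Hahn polynomials and an induction on the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest eigenvalue of the $K$-particle density matrix of $N$ fermions is examined. For even $K$ and $N$, Yang conjectured that it is maximal on pairing states. When the number of orbitals is unrestricted, this amounts to saying that its supremum is $\binom{N/2}{K/2}$. This dimension-free form of the conjecture, known for $K=2$, is proved for $K=4$, $6$ and $8$ and every even $N$. The sharp dimension-free constant for the wedge product of two even forms is thereby obtained whenever one of them has degree at most eight. The overlaps of the density matrices of two states are shown to obey linear inequalities with dual Hahn coefficients. These inequalities are applied to a form and to its product with an extremal partner, which yields an induction on the particle number. The finite linear problem on which the induction depends is solved explicitly.
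\end{abstract}

\section{Introduction}

This paper deals with the limit that antisymmetry puts on the eigenvalues of reduced density matrices. The optimal limit will be determined, for every even number of fermions, for the density matrices of even order up to eight.

A state of $N$ fermions in $M$ orbitals is a unit vector $\psi\in\wedge^N\mathbb{C}^M$. Its \emph{$K$-particle density matrix} is
\begin{equation*}
\Gamma^{(K)}_\psi=\binom{N}{K}\Tr_{K+1,\ldots,N}|\psi\rangle\langle\psi| .
\end{equation*}
Let $\Lambda_K(N,M)$ be the maximum over $\psi$ of the largest eigenvalue of $\Gamma^{(K)}_\psi$. For $K=1$ the Pauli principle gives $\Lambda_1=1$. For $K\geqslant2$ the eigenvalues can grow with $N$, and this growth defines off-diagonal long-range order \cite{Yang62}. Yang conjectured \cite{Yang62,Yang63} that for even $K$, $N$ and $M$ the maximum is reached on the pairing states; see \cite{CLR} and \cite[Conjecture 5.6]{Reuvers}. Since $\Lambda_K(N,M)$ does not decrease with $M$, the conjecture has the dimension-free form
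\begin{equation}
\label{conj}
\sup_M\Lambda_K(N,M)=\binom{N/2}{K/2},\qquad K,\,N\ \text{even}.
\end{equation}

When $K=2$, the conjecture is a theorem of Yang \cite{Yang62}, for which simpler proofs are given in \cite{Coleman,CLR}. These proofs rest on the canonical form of an antisymmetric matrix, which has no counterpart in higher degree. For general $K$, the order of growth $N^{\lfloor K/2\rfloor}$ was found by Bell \cite{Bell} and Yang \cite{Yang63}. The conjecture has recently been proved to leading order as $N\to\infty$ in \cite{deFinetti}, where its exact form is recorded as open for $K\geqslant3$. Related work includes the study of forms built from a common set of pairs \cite{Luo}, numerical checks for up to ten fermions \cite{Reuvers} and estimates of the Hilbert--Schmidt norm \cite{Christiansen,Visconti}. The same extremal problem arises in analysis as the search for the best constant in the Hadamard--Schwarz inequality for exterior forms \cite{IKKS}.

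We shall establish the following result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $a,b$ be non-negative integers with $\min(a,b)\leqslant4$. For every $M$ and all $\alpha\in\wedge^{2a}\mathbb{C}^M$, $\beta\in\wedge^{2b}\mathbb{C}^M$, one has}
\begin{equation}
\label{main}
\|\alpha\wedge\beta\|^2\leqslant\binom{a+b}{a}\|\alpha\|^2\,\|\beta\|^2 .
\end{equation}
\emph{The constant is the best one that does not depend on $M$, and the inequality is strict when $a,b\geqslant1$ and $\alpha,\beta\neq0$. Consequently, \eqref{conj} holds whenever $K\leqslant8$ or $N-K\leqslant8$.}
\medskip

In particular, \eqref{conj} holds for all even $K$ when $N\leqslant18$. By density, \eqref{main} extends to infinite-dimensional one-particle spaces. To our knowledge, the supremum in \eqref{conj} had not been determined for any even $K$ with $4\leqslant K\leqslant N-4$. We do not prove the whole of Yang's conjecture: the cases with $K\geqslant10$ and $N-K\geqslant10$ are not covered, and neither is the exact value at fixed $M$.

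Two ingredients enter the proof. The first is a family of linear inequalities for the overlaps of the density matrices of two states. They are analogues of Delsarte's inequalities for the Johnson scheme \cite{Delsarte} and of Rains' shadow inequalities \cite{Rains}. A closely related linear program appears in the work of Hastings and O'Donnell on Majorana operators \cite{HO}; see also \cite{Linz}. These inequalities do not suffice when they are applied to $\alpha$ and $\beta$. The second ingredient, which is the new step, is an operator inequality that transfers the problem from the pair $(\alpha,\beta)$ to the pair $(\alpha,\alpha\wedge\beta)$.

The material is arranged as follows. In Section 2, the problem is expressed in terms of wedge products and the pairing states are evaluated. In Section 3, the linear inequalities are derived and those that are saturated by pairing are identified. In Section 4, the induction is set up and reduced to the existence of certain multipliers. These multipliers are constructed in Section 5. The formulas that we use and a finite verification are collected in two appendices.

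\section{The extremal problem and the pairing states}

\subsection{Wedge products and density matrices}

The exterior algebra of $\mathbb{C}^M$ is given the scalar product for which the monomials $e_{i_1}\wedge\cdots\wedge e_{i_k}$, $i_1<\cdots<i_k$, are orthonormal. Its homogeneous elements will be called forms. For a form $\eta$, we denote by $\iota_\eta$ the adjoint of the map $\chi\mapsto\eta\wedge\chi$. Forms of even degree commute, and hence
\begin{equation}
\label{commute}
\iota_\eta\,\iota_\alpha=\iota_\alpha\,\iota_\eta\qquad\text{for even }\alpha,\ \eta .
\end{equation}
The density matrices of a unit form $\chi$ are the positive operators on $\wedge^r\mathbb{C}^M$ characterized by
\begin{equation}
\label{rdm}
\langle\eta,\Gamma^{(r)}_\chi\eta\rangle=\|\iota_\eta\chi\|^2 .
\end{equation}
This agrees with the definition given in the Introduction. Since $\|\iota_\alpha\psi\|$ is the maximum of $|\langle\alpha\wedge\beta,\psi\rangle|$ over unit forms $\beta$, one has
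\begin{equation}
\label{Lambda}
\Lambda_K(N,M)=\max\big\{\|\alpha\wedge\beta\|^2:\ \alpha\in\wedge^K\mathbb{C}^M,\ \beta\in\wedge^{N-K}\mathbb{C}^M,\ \|\alpha\|=\|\beta\|=1\big\}.
\end{equation}
Throughout the paper, we shall write
\begin{equation*}
K=2a,\qquad N=2n,\qquad b=n-a,\qquad w=\binom{n}{a}.
\end{equation*}

\subsection{Pairing states}

For $M=2m\geqslant N$, let $\omega=\sum_{p=1}^m e_{2p-1}\wedge e_{2p}$ and $\omega_a=\omega^{a}/a!$. The pairing states are the normalized forms $\omega_a/\|\omega_a\|$. One has $\|\omega_a\|^2=\binom ma$ and $\omega_a\wedge\omega_b=w\,\omega_n$, so that
\begin{equation}
\label{pairing}
\frac{\|\omega_a\wedge\omega_b\|^2}{\|\omega_a\|^2\|\omega_b\|^2}=w\,\binom{m-a}{b}\Big/\binom{m}{b}.
\end{equation}
This is the value conjectured by Yang. It tends to $w$ as $m\to\infty$, and so the constant in \eqref{main} cannot be lowered. In view of \eqref{Lambda}, it remains to prove the inequality \eqref{main} and its strictness.

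\section{Overlaps and dual Hahn polynomials}

In this section, $\alpha$ and $\chi$ are unit forms of degrees $k\leqslant l$. Their \emph{overlaps} are the numbers
\begin{equation*}
t_r(\alpha,\chi)=\Tr\big(\Gamma^{(r)}_\alpha\Gamma^{(r)}_\chi\big)\geqslant0,\qquad r=0,\ldots,k,
\end{equation*}
with $t_0=1$. We put $v_r=\binom kr\binom lr$ and define the coefficients $T_j(r)$, $0\leqslant j,r\leqslant k$, by
\begin{equation}
\label{T}
\sum_{r=0}^kT_j(r)\,x^r=(1+x)^j\sum_{s=0}^{k-j}(-1)^s\binom{k-j}{s}\binom{l-j}{s}x^s .
\end{equation}
Thus $T_j(r)=(-1)^rE_r(j)$, where the $E_r(j)$ are the dual Hahn polynomials recalled in Appendix A.

\subsection{Linear inequalities for the overlaps}

Let us regard $\alpha$ and $\chi$ as antisymmetric unit tensors and form $\Phi=\alpha\otimes\chi\in(\mathbb{C}^M)^{\otimes(k+l)}$. For a $k$-element subset $S$ of $\{1,\ldots,k+l\}$, choose a permutation $\sigma$ that maps $\{1,\ldots,k\}$ onto $S$, and put
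\begin{equation*}
\Phi_S=\sgn(\sigma)\,\sigma\Phi .
\end{equation*}
By the antisymmetry of $\alpha$ and $\chi$, this vector does not depend on the choice of $\sigma$.

A permutation that sends exactly $r$ of the first $k$ positions into the last $l$ has the form $\tau\sigma_r\tau'$. Here $\tau,\tau'\in S_k\times S_l$, and $\sigma_r$ is the product of the transpositions $(s,k+s)$ for $s=1,\ldots,r$. The expectation of $\sigma_r$ in $\Phi$ is the trace of the product of the two normalized $r$-particle marginals, that is $t_r(\alpha,\chi)/v_r$. It follows that
\begin{equation}
\label{gram}
\langle\Phi_S,\Phi_{S'}\rangle=(-1)^r\,\frac{t_r(\alpha,\chi)}{v_r},\qquad r=|S\setminus S'| .
\end{equation}
The Gram matrix \eqref{gram} is therefore a linear combination of the distance matrices $A_r$ of the Johnson scheme. Its eigenvalues are non-negative and can be read off from \eqref{eberlein}. This gives
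\begin{equation}
\label{LP}
\sum_{r=0}^k\frac{T_j(r)}{v_r}\,t_r(\alpha,\chi)\geqslant0,\qquad j=0,\ldots,k .
\end{equation}
The tensor that represents $\alpha\wedge\chi$ is $\binom{k+l}{k}^{-1/2}\sum_S\Phi_S$. Each $S$ has $v_r$ sets $S'$ at distance $r$, so that \eqref{gram} also gives
\begin{equation}
\label{sasaki}
\|\alpha\wedge\chi\|^2=\sum_{r=0}^k(-1)^r\,t_r(\alpha,\chi).
\end{equation}
This is a form of Sasaki's antisymmetrization formula \cite{Sasaki}.

The relations \eqref{LP} and \eqref{sasaki} do not by themselves imply \eqref{main}. For $k=l=4$, the sequence $(t_0,\ldots,t_4)=(1,0,12,0,1)$ satisfies \eqref{LP}, because it is the distance distribution of the words of weight four in the extended Hamming code. Its alternating sum is $14$, whereas the constant in \eqref{main} is $6$.

\subsection{The inequalities saturated by pairing}

We now take $k=2a$, $l=2n$ and show that
\begin{equation}
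\label{tight}
\sum_{i=0}^a\frac{T_j(2i)}{v_{2i}}\binom ai\binom ni=0\qquad\text{for odd }j .
\end{equation}
Divide $\{1,\ldots,k+l\}$ into $a+n$ pairs. Let $\mathcal{C}$ be the family of all unions of $a$ of these pairs, and let $f$ be its indicator function. A member of $\mathcal{C}$ has $\binom ai\binom ni$ members at distance $2i$ and none at odd distance. By \eqref{projector}, the left-hand side of \eqref{tight} is a positive multiple of $\langle f,P_jf\rangle$. It is thus enough to show that, for odd $j$, each of the functions \eqref{span} has sum zero over $\mathcal{C}$.

For $S\in\mathcal{C}$, let $y_u$ be $1$ if the pair $u$ is contained in $S$ and $0$ otherwise. On $\mathcal{C}$, the function \eqref{span} equals
\begin{equation*}
\prod_{s=1}^j\,(y_{u_s}-y_{u'_s}),
\end{equation*}
where $u_s$ and $u_s'$ are the pairs containing $p_s$ and $q_s$. If $u_s=u_s'$ for some $s$, the product vanishes. Otherwise, consider the multigraph with the $j$ edges $\{u_s,u_s'\}$. Its degrees are at most two, so its components are paths and cycles. Since $j$ is odd, one component has an odd number of edges. The permutation of the pairs that reverses this path, or reflects this cycle, changes the sign of the product. It also preserves $\mathcal{C}$. The sum over $\mathcal{C}$ is hence zero, which proves \eqref{tight}.

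\section{Induction on the particle number}

In this section, we fix $1\leqslant a\leqslant b$ and assume that \eqref{main} holds for the pairs $(a,b')$ with $0\leqslant b'<b$. A sufficient condition will be obtained for \eqref{main} to hold, strictly, for the pair $(a,b)$.

\subsection{An operator inequality}

Let $\alpha$ be a unit form of degree $K=2a$, and let $c$ be the maximum of $\|\alpha\wedge\beta\|^2$ over the unit forms $\beta$ of degree $2b$. We wish to show that $c<w$, and we may suppose that $c>0$. A maximizer $\beta$ is an eigenvector with eigenvalue $c$ of the map $\beta\mapsto\iota_\alpha(\alpha\wedge\beta)$. The $N$-particle unit vector $\psi=c^{-1/2}\,\alpha\wedge\beta$ therefore satisfies
\begin{equation}
\label{EL}
\iota_\alpha\psi=\sqrt c\,\beta .
\end{equation}

Let $\eta$ be a form of degree $2i$, with $1\leqslant i\leqslant a$. From \eqref{commute} and \eqref{EL}, one has
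\begin{equation*}
\sqrt c\;\iota_\eta\beta=\iota_\alpha(\iota_\eta\psi).
\end{equation*}
On the right-hand side, $\iota_\alpha$ acts as the adjoint of the multiplication by $\alpha$ on the forms of degree $2(b-i)$. By the induction hypothesis, the square of its norm is at most $\binom{n-i}{a}$. Upon using \eqref{rdm}, we obtain the operator inequality
\begin{equation}
\label{operator}
c\;\Gamma^{(2i)}_\beta\leqslant\binom{n-i}{a}\,\Gamma^{(2i)}_\psi,\qquad 1\leqslant i\leqslant a .
\end{equation}

Let us write $t_r=t_r(\alpha,\beta)$ and $u_r=t_r(\alpha,\psi)$. Taking the trace of \eqref{operator} against $\Gamma^{(2i)}_\alpha$ gives $c\,t_{2i}\leqslant\binom{n-i}{a}u_{2i}$. Since $\Gamma^{(K)}_\alpha=|\alpha\rangle\langle\alpha|$, it also follows from \eqref{EL} that
\begin{equation}
\label{top}
u_K=\|\iota_\alpha\psi\|^2=c .
\end{equation}
By \eqref{sasaki}, we have $c\leqslant1-t_1+\sum_{i=1}^at_{2i}$. We multiply this by $c$ and use the identity $\binom{n-i}{a}\binom ni=w\binom bi$ to find
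\begin{equation}
\label{transfer}
c\,(c-1+t_1)\leqslant w\sum_{i=1}^{a-1}\frac{\binom bi}{\binom ni}\,u_{2i}+\binom ba\,c .
\end{equation}
The overlaps on the right-hand side are those of two forms of degrees $K$ and $N\geqslant2K$.

\subsection{Reduction to a finite linear problem}

From now on, $T_j(r)$ and $v_r$ are taken with $k=K$ and $l=N$. For real numbers $\mu_1,\mu_3,\ldots,\mu_{K-1}$, put
\begin{equation*}
G(r)=-\sum_{j\ \mathrm{odd}}\mu_j\,T_j(r).
\end{equation*}
We shall call the multipliers $\mu_j$ \emph{admissible} for $(K,N)$ if they are non-negative and if
\begin{subequations}
\begin{align}
\label{even}
G(2i)&=\binom{K}{2i}\binom{N}{2i}\binom bi\Big/\binom ni&&\text{for }1\leqslant i\leqslant a-1,\\
\label{odd}
G(r)&\geqslant0&&\text{for odd $r$ and for }r=K .
\end{align}
\end{subequations}

Suppose that admissible multipliers exist. The inequalities \eqref{LP} for the pair $(\alpha,\psi)$ and the identities \eqref{tight} give
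\begin{equation*}
\sum_{r=0}^K\frac{G(r)}{v_r}\,u_r\leqslant0=\sum_{i=0}^a\frac{G(2i)}{v_{2i}}\binom ai\binom ni .
\end{equation*}
The terms with $r=0$ on the two sides are equal. The terms with odd $r$ are non-negative and may be dropped. With $\kappa=G(K)/v_K\geqslant0$, we get from \eqref{even} and \eqref{top}
\begin{equation*}
\sum_{i=1}^{a-1}\frac{\binom bi}{\binom ni}\,u_{2i}\leqslant\sum_{i=1}^{a-1}\binom ai\binom bi-\kappa\,(c-w).
\end{equation*}
By Vandermonde's identity, the sum on the right equals $w-1-\binom ba$, and this number is non-negative. Substitution in \eqref{transfer} yields
\begin{equation}
\label{final}
(c-w)\left[c+w-1-\binom ba+\kappa w\right]\leqslant-c\,t_1 .
\end{equation}
The expression in square brackets is positive, and hence $c\leqslant w$.

If $c=w$, then \eqref{final} forces $t_1=0$. The one-particle density matrices of $\alpha$ and $\beta$ then have orthogonal ranges. The two forms thus belong to the exterior algebras of orthogonal subspaces, which gives $c=1<w$. This contradiction shows that $c<w$.

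The induction step has thus been established whenever admissible multipliers exist for $(K,N)$. Now \eqref{main} is symmetric in $a$ and $b$, and it is trivial when one of them is zero. By induction on $a+b$, the Theorem will follow once admissible multipliers are found for $K=2,4,6,8$ and all even $N\geqslant2K$.

\section{Construction of the multipliers}

It will be convenient to write $S_j(r)=-T_j(r)$, so that $G(r)=\sum_j\mu_jS_j(r)$. All the expressions given below for $S_j(r)$ come from expanding \eqref{T}.

\subsection{The cases $K=2$ and $K=4$}

When $K=2$, the condition \eqref{even} is empty and one can take $\mu_1=0$. Yang's bound $\Lambda_2\leqslant N/2$ is recovered in this way.

When $K=4$ and $N\geqslant8$, the values of $S_3(r)$ for $r=1,\ldots,4$ are
\begin{equation*}
N-6,\qquad 3(N-4),\qquad 3N-10,\qquad N-3,
\end{equation*}
and they are all positive. The condition \eqref{even} reads $G(2)=3(N-1)(N-4)$. The multipliers $\mu_1=0$, $\mu_3=N-1$ are therefore admissible.

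\subsection{The case $K=6$}

Here $N\geqslant12$ and we take $\mu_1=0$. The coefficients are
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
r&S_5(r)&S_3(r)\\
\hline
1&N-10&3(N-4)\\
2&5(N-7)&-\frac32(N^2-13N+32)\\
3&10(N-6)&\binom{N-3}{3}-9\binom{N-3}{2}+9N-28\\
4&5(2N-11)&\frac12(N-3)(N^2-18N+62)\\
5&5N-26&3\binom{N-3}{3}-3\binom{N-3}{2}\\
6&N-5&\binom{N-3}{3}\\
\hline
\end{array}
\end{equation*}
The conditions \eqref{even} become
\begin{equation*}
G(2)=\tfrac{15}{2}(N-1)(N-6),\qquad G(4)=\tfrac58(N-1)(N-3)(N-6)(N-8).
\end{equation*}
They have the solution
\begin{equation*}
\mu_3=\frac54\,\frac{(N-1)(N-5)(N-12)+24}{N^2-15N+41},\qquad
\mu_5=\frac{15(N-1)(N-6)+3(N^2-13N+32)\,\mu_3}{10(N-7)} .
\end{equation*}
Both multipliers are positive for $N\geqslant12$. So are the entries in the rows $r=1,5,6$ of the table, and only $G(3)$ needs attention. Using $10(N-6)\mu_5>10(N-7)\mu_5$ and the formula for $\mu_5$, one finds
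\begin{equation}
\label{G3}
G(3)>15(N-1)(N-6)+\tfrac16\big[N(N-3)(N-18)+2N+24\big]\mu_3 .
\end{equation}
The right-hand side is positive for $N\geqslant18$. For $N=12,14,16$ one has $\mu_3=6,\ 215/18,\ 15$, and the right-hand side of \eqref{G3} equals $390,\ 3935/9,\ 1350$ respectively. The multipliers are hence admissible for all even $N\geqslant12$.

\subsection{The case $K=8$}

Here $N\geqslant16$. The coefficients $S_j(r)$ are listed in Appendix A, and the conditions \eqref{even} are
\begin{align*}
G(2)&=14(N-1)(N-8),\\
G(4)&=\tfrac{35}{12}(N-1)(N-3)(N-8)(N-10),\\
G(6)&=\tfrac{7}{180}(N-1)(N-3)(N-5)(N-8)(N-10)(N-12).
\end{align*}
The first of them reads
\begin{multline}
\label{mu7}
7(N-10)\,\mu_7=14(N-1)(N-8)+\tfrac12(3N^2-63N+260)\,\mu_5\\
+(5N^2-50N+108)\,\mu_3+\tfrac72(N-1)(3N-8)\,\mu_1 .
\end{multline}
Eliminating $\mu_7$ between the first and the second gives
\begin{multline}
\label{mu5}
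\frac{4(N-3)(N^2-26N+130)}{N-1}\,\mu_5=14(N^3-23N^2+136N-108)\\
+(N^3-43N^2+384N-828)\,\mu_3+7(N+1)(N^2-16N+36)\,\mu_1 ,
\end{multline}
and eliminating it between the second and the third gives
\begin{multline*}
\frac{840(N^2-14N+46)}{N-1}\,\mu_5=28(N-10)(N^3-25N^2+151N-150)\\
-6(3N^3-123N^2+1164N-2980)\,\mu_3+7(N+1)(N-2)(N^2-34N+180)\,\mu_1 .
\end{multline*}
The coefficient of $\mu_5$ in \eqref{mu5} does not vanish for integer $N\geqslant16$. Upon eliminating $\mu_5$ and removing a factor $N-8$, one arrives at
\begin{equation}
\label{mu3}
X\mu_3+Y\mu_1=Z,
\end{equation}
where
\begin{align*}
X&=6(N-12)(3N^3-118N^2+890N-1780),\\
Y&=-7(N-16)(N+3)(N^3-44N^2+310N-540),\\
Z&=\frac{28}{N+1}\,(N^6-56N^5+1071N^4-8506N^3+25730N^2-16980N+7920).
\end{align*}
The conditions \eqref{even} are thus equivalent to the triangular system \eqref{mu7}, \eqref{mu5}, \eqref{mu3}, in which one parameter is free.

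For $N\geqslant16$, all the coefficients in \eqref{mu7} are positive, and so are all the numbers $S_j(1)$ and $S_j(8)$. It therefore suffices to find a solution with $\mu_1,\mu_3,\mu_5\geqslant0$ and $G(3),G(5),G(7)\geqslant0$. The numbers $S_3(7)$, $S_5(7)$ and $S_7(7)$ are positive as well, so that the condition on $G(7)$ is automatic when $\mu_1=0$.

\subsubsection{The range $N\geqslant48$}

We take $\mu_1=0$. In this range $X>0$. One also has $Z>0$, because $N^2-56N+1071\geqslant287$ and $287N>8506$. It follows that $\mu_3>0$.

The coefficients of $\mu_5$ and $\mu_3$ and the constant term in \eqref{mu5} are positive. Moreover,
\begin{multline*}
(N-1)(N^3-43N^2+384N-828)-25(N-3)(N^2-26N+130)\\
=N(N-48)(N^2-21N+144)+500N+10578>0 .
\end{multline*}
Hence \eqref{mu5} gives $\mu_5>\frac{25}{4}\mu_3$.

The numbers $S_7(3)$ and $S_3(3)$ are positive, and so is
\begin{equation*}
6\,S_5(3)=(N-48)(N^2-15N+62)+456 .
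\end{equation*}
This shows that $G(3)>0$. Finally, since $S_7(5)$ and $S_5(5)$ are positive, one has
\begin{equation*}
G(5)>\tfrac14\big[25\,S_5(5)+4\,S_3(5)\big]\mu_3,
\end{equation*}
with
\begin{equation*}
30\big[25\,S_5(5)+4\,S_3(5)\big]=(N-48)\big[N^2(N^2-52N+949)-6098N+36850\big]+1039080 .
\end{equation*}
The last expression is positive, since $N^2-52N+949\geqslant273$ and $273N>6098$. The multipliers are thus admissible.

\subsubsection{The range $16\leqslant N\leqslant46$}

For these sixteen values of $N$, the free parameter is fixed by the rule
\begin{equation}
\label{rule}
\mu_3=50\quad\text{if }26\leqslant N\leqslant34,\qquad
\mu_1=2\quad\text{if }N=36,\qquad
\mu_1=0\quad\text{otherwise}.
\end{equation}
The remaining multipliers are the rational numbers determined successively by \eqref{mu3}, \eqref{mu5} and \eqref{mu7}. They are tabulated in Appendix B together with $G(3)$, $G(5)$ and $G(7)$, and they are admissible in each case.

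Admissible multipliers have now been obtained for $K=2,4,6,8$ and all even $N\geqslant2K$. In view of Sections 2 and 4, this completes the proof of the Theorem.

\section{Conclusion}

We have shown that the largest eigenvalue of the density matrix of order $K=4$, $6$ or $8$ of an even number $N$ of fermions is at most $\binom{N/2}{K/2}$. This value is approached by the pairing states as the number of orbitals grows. No canonical form was needed: the extremality of $\beta$ was turned into the operator inequality \eqref{operator}, and the rest of the argument was linear.

The reduction of Section 4 is valid for every even $K$. Any further case of \eqref{conj} will follow once admissible multipliers are found for it and for the cases that precede it in the induction. We have not determined for which $K\geqslant10$ such multipliers exist, and we do not claim that they always do. Two other questions remain: the case of odd $K$ or $N$, and the optimality of the value \eqref{pairing} at fixed $M$.

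\appendix
\section{Formulas}

\subsection{Formulas for the Johnson scheme}

We use the following standard facts \cite{Delsarte,Filmus}. Let $k\leqslant l$ and consider the functions on the $k$-element subsets of $\{1,\ldots,k+l\}$. Let $A_r$ be the matrix whose $(S,S')$ entry is $1$ if $|S\setminus S'|=r$ and $0$ otherwise. Its row sums are $v_r=\binom kr\binom lr$. The matrices $A_r$ have common non-zero eigenspaces $V_0,\ldots,V_k$, and the eigenvalue of $A_r$ on $V_j$ is the dual Hahn (Eberlein) polynomial
\begin{equation}
\label{eberlein}
E_r(j)=\sum_{h}(-1)^h\binom jh\binom{k-j}{r-h}\binom{l-j}{r-h}.
\end{equation}
The orthogonal projector on $V_j$ is
\begin{equation}
\label{projector}
P_j=\frac{\dim V_j}{\binom{k+l}{k}}\sum_{r=0}^k\frac{E_r(j)}{v_r}\,A_r .
\end{equation}
The space $V_j$ is spanned by the functions
\begin{equation}
\label{span}
S\mapsto\prod_{s=1}^j\big(\mathbf 1_{p_s\in S}-\mathbf 1_{q_s\in S}\big),
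\end{equation}
where $p_1,q_1,\ldots,p_j,q_j$ are $2j$ distinct points.

\subsection{Formulas for the coefficients with $K=8$}

For $k=8$ and $l=N$, the coefficients $S_j(r)=-T_j(r)$ are
\begin{equation*}
S_1(r)=(-1)^{r+1}\binom8r\binom Nr\left[1-\frac{r(N+8)}{8N}\right]
\end{equation*}
and
{\footnotesize
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
r&S_7(r)&S_5(r)&S_3(r)\\
\hline
1&N-14&3N-20&5N-18\\
2&7(N-10)&-\frac12(3N^2-63N+260)&-(5N^2-50N+108)\\
3&7(3N-26)&\frac16(N^3-63N^2+782N-2520)&\frac13(5N^3-105N^2+595N-978)\\
4&35(N-8)&\frac56(N-8)(N^2-28N+117)&-\frac5{24}(N-3)(N-8)(N^2-31N+114)\\
5&7(5N-38)&\frac13(5N^3-135N^2+1075N-2628)&\frac1{60}\binom{N-3}{2}(N^3-93N^2+1532N-6060)\\
6&7(3N-22)&\frac16(N-5)(10N^2-175N+708)&\frac1{20}\binom{N-3}{3}(3N^2-114N+776)\\
7&7N-50&\frac16(N-5)(N-6)(5N-44)&\frac15\binom{N-3}{4}(3N-46)\\
8&N-7&\binom{N-5}{3}&\binom{N-3}{5}\\
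\hline
\end{array}
\end{equation*}}

\section{The multipliers for $K=8$ and $16\leqslant N\leqslant46$}

The multipliers are defined exactly by \eqref{rule}, \eqref{mu3}, \eqref{mu5} and \eqref{mu7}, so that the equalities \eqref{even} hold exactly. Only signs have to be checked, and the table gives rounded values for this purpose. The symbol $+$ marks the cases in which $\mu_1=0$, where $G(7)$ is a sum of positive terms.
\begin{equation*}
\begin{array}{|c|r|r|r|r|r|r|r|}
\hline
N&\mu_1&\mu_3&\mu_5&\mu_7&10^{-4}G(3)&10^{-4}G(5)&10^{-4}G(7)\\
\hline
16&0&3.412&15.20&91.38&1.13&2.38&+\\
18&0&5.939&38.32&163.8&2.24&5.81&+\\
20&0&7.458&63.07&253.7&3.97&13.4&+\\
22&0&7.764&91.10&357.8&5.94&30.3&+\\
24&0&5.933&123.8&461.5&6.37&67.7&+\\
26&2.577&50&216.8&1803&111&205&242\\
28&2.262&50&269.6&2139&144&326&462\\
30&2.209&50&335.1&2586&189&560&779\\
32&2.628&50&440.6&3291&256&1112&1179\\
34&4.854&50&730.2&5078&400&3144&1413\\
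36&2&69.58&523.6&4745&507&1599&3803\\
38&0&66.01&363.5&3946&507&60.6&+\\
40&0&65.83&418.6&4529&626&367&+\\
42&0&66.76&475.6&5207&777&787&+\\
44&0&68.33&535.1&5975&964&1363&+\\
46&0&70.30&597.3&6832&1192&2146&+\\
\hline
\end{array}
\end{equation*}

\end{document}
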